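\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title{The Directed Spanning Forest: the dimension dichotomy from a single trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{directed spanning forest} (DSF) joins each point of a homogeneous Poisson point process on $\R^d$ to its nearest neighbor among the points with a larger last coordinate. Garcia-Sanchez (2025) proved that the $\ell^p$ DSF is one tree for $d\leq3$ and has infinitely many trees for $d\geq4$, provided that $d=2$ or $p\in\{1,2,\infty\}$. We give a short proof of this theorem, which works for every norm and so removes the restriction on $p$. Two inequalities, valid in all dimensions, reduce the problem to the square-integrability of the Green function of one trajectory. This is decided by a renewal equation, whose derivation needs no geometry beyond the triangle inequality.
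\end{abstract}

\section{Introduction}

Fix $d\geq2$ and a norm $\|\cdot\|$ on $\R^d$, and let $\N$ be a Poisson point process of intensity one on $\R^d$. We call $h(x)\coloneqq x\cdot e_d$ the \emph{height} of $x$. For $x\in\R^d$, let $\Psi(x)$ be the point of $\{y\in\N:h(y)>h(x)\}$ nearest to $x$, with ties broken lexicographically. The \emph{Directed Spanning Forest} (DSF) is the graph on $\N$ with an edge from each $x$ to $\Psi(x)$. The \emph{trajectory} from $x\in\R^d$ is the sequence $(\Psi^n(x))_{n\geq0}$. We write $x\sim y$ when the trajectories from $x$ and $y$ \emph{coalesce}, that is, have a point in common. This is an equivalence relation, and its classes in $\N$ are the trees of the DSF. We want to count them.

The model is due to Baccelli and Bordenave \cite{BB}, who also found a regenerative structure along a trajectory in the Euclidean plane. In that setting, Coupier and Tran \cite{CT} proved that there is only one tree, and Coupier, Saha, Sarkar and Tran \cite{CSST} proved convergence to the Brownian web. Pal and Saha \cite{PS} treated the planar $\ell^\infty$ forest. For several related drainage networks, it has long been known that there is one tree when $d\leq3$ and infinitely many when $d\geq4$; see \cite{FLT,GRS,ARS,RSS}. The work closest to ours is that of Garcia-Sanchez \cite[Theorem 1.1]{GS}, who obtained this dichotomy for the $\ell^p$ DSF when $d=2$ or $p\in\{1,2,\infty\}$, and later adapted the method to the radial spanning tree \cite{GS2}. The following statement contains his theorem.

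\begin{Theorem}\label{thm_main}
For any norm on $\R^d$, and in particular for the $\ell^p$ norm with any $p\in[1,\infty]$, the DSF is almost surely a tree if $d\in\{2,3\}$, and almost surely has infinitely many trees if $d\geq4$.
\end{Theorem}

The cases $d\geq3$, $p\notin\{1,2,\infty\}$ were left open in \cite{GS}, and to our knowledge they are new. We do not address the secondary result of \cite{GS}, on the Brownian web.

The difficulty of the model is that each edge reveals an empty half-ball, which constrains later edges and other trajectories. In \cite{GS}, this is handled by exploring several trajectories together and constructing joint renewal times. That construction rests on a stochastic domination, which is the source of the restriction on $p$, and on a combinatorial result about arrangements of balls. It is followed by a Lyapunov function argument for $d\leq3$ and by Kesten's theorem on rates of escape for $d\geq4$. We use none of these. Apart from basic Fourier analysis and the definition of a Poisson process, our only outside tool is the Mecke formula.

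\subsection*{Structure of the paper and strategy of the proof}

Let $W$ be the union of the empty half-balls revealed by the trajectory from the origin. The proof is about the two functions
\begin{equation}\label{eq_gq}
g(z)\coloneqq\P(z\in W)\qquad\text{and}\qquad q(z)\coloneqq\P(z\in W,\ z\not\sim0).
\end{equation}

In Section~\ref{sec_exploration}, we observe that a point inserted in $W$ captures the trajectory. It follows that $g$ is the Green function of the trajectory.

In Section~\ref{sec_progress}, we bound the amount by which the half-balls overshoot a given height, and deduce that the trajectory rises. Working at a fixed height, rather than after a fixed number of steps, is what makes the shape of the balls irrelevant.

In Section~\ref{sec_renewal}, we stop the trajectory when a new half-ball covers everything relevant from the past. The resulting renewal equations show that $g\in L^2$ if $d\geq4$, and that for $d\leq3$ the function $q$ can be in $L^2$ only if it vanishes.

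In Section~\ref{sec_coalescence}, we prove that $\|q\|_{L^2}\leq1$ in every dimension, which settles $d\leq3$. In Section~\ref{sec_noncoalescence}, we prove that $\P(0\sim v)\leq2\int g(z)g(z-v)\dd z$, which settles $d\geq4$.

Several ideas are borrowed. History sets, resampling, and the forcing of a renewal by a single point placed above the history come from \cite{CSST,GS}. The count of chains in Lemma~\ref{lem_progress} is the usual one for increasing subsequences, and Lemma~\ref{lem_fourier} is in the style of the Chung--Fuchs criterion \cite{CF}. Square-summability of the Green function is a known criterion for the non-intersection of independent transitive Markov chains \cite{LPS}. The random signs of Section~\ref{sec_coalescence} come from voter model duality \cite{HL}, and bounding a variance from below by the effects of local changes is a familiar device; see for instance \cite{AW}.

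\section{The exploration process}\label{sec_exploration}

This section fixes the notation and describes how a trajectory interacts with $\N$. Put $\HH^+(t)\coloneqq\{h>t\}$, $\HH^-(t)\coloneqq\{h\leq t\}$ and
\[B^+(x,r)\coloneqq\{z:\|z-x\|<r,\ h(z)>h(x)\}.\]
The volume of this half-ball is $|B^+(x,r)|=\omega r^d$, where $\omega>0$ is a constant. Multiplying the norm by a constant does not change the DSF. We may thus assume that the maximum of $h$ on the closed unit ball is $1$, and we fix $\e$ with $\|\e\|=h(\e)=1$. For $\ell^p$, one can take $\e=e_d$. Then
\begin{equation}\label{eq_geom}
\sup_{B^+(x,r)}h=h(x)+r,\qquad\text{and}\qquad B^+(y,s)\subset B^+(x,\|y-x\|+s)\quad\text{if }h(y)\geq h(x).
\end{equation}
Spheres have volume zero, so almost surely no tie occurs along the trajectory from a given point.

The \emph{Mecke formula} \cite[Theorem 4.4]{LP} states that for $n\geq1$ and measurable $F\geq0$,
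\[\E\sum_{z_1,\dots,z_n\in\N\text{ distinct}}F(z_1,\dots,z_n,\N)=\int\E F(z_1,\dots,z_n,\N\cup\{z_1,\dots,z_n\})\dd z_1\cdots\mathrm dz_n.\]
By linearity it also holds for signed $F$, when both sides converge absolutely.

For $x\in\R^d$, let $D(x)\coloneqq B^+(x,\|\Psi(x)-x\|)$, and call $W(x)\coloneqq\bigcup_{n\geq0}D(\Psi^n(x))$ the \emph{explored region} of $x$. It contains no point of $\N$, and it is determined by the points higher than $x$. For the trajectory from the origin, we write
\[x_n\coloneqq\Psi^n(0),\qquad r_n\coloneqq\|x_{n+1}-x_n\|,\qquad W_n\coloneqq\bigcup_{i<n}D(x_i),\qquad W\coloneqq W(0).\]

\begin{Proposition}\label{prop_resampling}
For $n\geq1$, the vector $(x_1,\dots,x_n)$ has a density. Given this vector, $\N\setminus\{x_1,\dots,x_n\}$ is a Poisson process of intensity one on $\R^d\setminus W_n$.
\end{Proposition}

\begin{proof}
For $\mathbf z=(z_1,\dots,z_n)$, set $z_0\coloneqq0$ and $V(\mathbf z)\coloneqq\bigcup_{i<n}B^+(z_i,\|z_{i+1}-z_i\|)$. Let $A$ be the set of $\mathbf z$ such that $0<h(z_1)<\dots<h(z_n)$ and no $z_i$ lies in $V(\mathbf z)$. In the absence of ties, a tuple $\mathbf z$ of points of $\N$ equals $(x_1,\dots,x_n)$ exactly when $\mathbf z\in A$ and no other point of $\N$ lies in $V(\mathbf z)$. Hence, for $F\geq0$, the Mecke formula gives
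\begin{align*}
\E F(x_1,\dots,x_n,\N\setminus\{x_1,\dots,x_n\})&=\int_A\E\big[F(\mathbf z,\N)\1_{\N\cap V(\mathbf z)=\emptyset}\big]\dd\mathbf z\\
&=\int_Ae^{-|V(\mathbf z)|}\,\E F(\mathbf z,\N\setminus V(\mathbf z))\dd\mathbf z.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem_insertion}
The following holds almost surely, for almost every $z\in\R^d$. If $z\notin W$, adding $z$ to $\N$ does not change the trajectory from $0$. If $z\in W$, the new trajectory visits $z$ and then follows the old trajectory from $z$. Consequently, for every Borel set $A$,
\begin{equation}\label{eq_green}
\E\,\#\{n\geq1:x_n\in A\}=\int_Ag(z)\dd z.
\end{equation}
\end{Lemma}

\begin{proof}
Discard the null set of $z$ that lie on the boundary of some $D(x_n)$. Adding $z$ changes $\Psi(x_n)$ if and only if $z\in D(x_n)$, and at the first such $n$ the trajectory jumps to $z$. Its later steps involve only points higher than $z$, so they are not affected by the addition. The Mecke formula then gives \eqref{eq_green}.
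\end{proof}

\section{Overshoot and vertical progress}\label{sec_progress}

We now prove the two estimates on which the renewal decomposition rests. For $t>0$, let
\[\G_t\coloneqq\sigma(\N\cap\HH^-(t))\qquad\text{and}\qquad M_t\coloneqq\sup\{h(x_n)+r_n:h(x_n)\leq t\}.\]
Thus $M_t$ is the top of the region explored from the vertices of height at most $t$.

\begin{Lemma}\label{lem_overshoot}
For all $t,s>0$, we have $\P(M_t>t+s\mid\G_t)\leq e^{-\omega s^d}$.
\end{Lemma}

\begin{proof}
Let $(\tilde x_n)$ be the trajectory from $0$ in the truncated configuration $\N\cap\HH^-(t)$, and let $(\tilde r_n)$ be its step lengths. Let $j$ be the first index with $h(\tilde x_j)+\tilde r_j>t+s$, and put $y\coloneqq\tilde x_j+(t-h(\tilde x_j))\e$. If there is no such index, put $y\coloneqq t\e$. The point $y$ is $\G_t$-measurable and has height $t$. So, given $\G_t$, the half-ball $B^+(y,s)$ contains no point of $\N$ with probability $e^{-\omega s^d}$.

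Suppose that $M_t>t+s$, and let $n$ be the first index with $h(x_n)+r_n>t+s$. Then $h(x_n)\leq t$, so that $\tilde x_i=x_i$ for all $i\leq n$, while $\tilde r_n\geq r_n$. Therefore $j=n$, and by \eqref{eq_geom},
\[B^+(y,s)\subset B^+(x_n,t-h(x_n)+s)\subset D(x_n).\]
Hence $B^+(y,s)$ contains no point of $\N$.
\end{proof}

\begin{Lemma}\label{lem_progress}
There are $c,c'>0$ such that $\P(h(x_n)\leq cn^{1/d})\leq2e^{-c'n}$ for all $n\geq1$.
\end{Lemma}

\begin{proof}
Let $t\coloneqq cn^{1/d}$. If $h(x_n)\leq t$ and $M_t\leq2t$, then $x_1,\dots,x_n$ is a chain of points of $\N$, issued from $0$, with increasing heights in $(0,t]$ and steps of length at most $2t$. The first $d-1$ coordinates of such a step range over a set of volume $Ct^{d-1}$, where $C$ depends only on the norm. By the Mecke formula, the expected number of these chains is at most
\[(Ct^{d-1})^n\,\frac{t^n}{n!}\leq\Big(\frac{eCt^d}{n}\Big)^n=(eCc^d)^n.\]
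This is at most $e^{-n}$ if $c$ is small enough. Finally, $\P(M_t>2t)\leq e^{-\omega c^dn}$ by Lemma~\ref{lem_overshoot}.
\end{proof}

In particular, $h(x_n)\to\infty$ almost surely. Note also that
\begin{equation}\label{eq_open}
\text{each }x\in\N\text{ equals }\Psi(z)\text{ for all }z\text{ in a non-empty open set,}
\end{equation}
namely for $z$ lower than $x$ and close enough to it. Considering rational starting points, we see that almost surely the height tends to infinity along every trajectory.

\section{Renewal decomposition}\label{sec_renewal}

The aim of this section is the following property of the functions \eqref{eq_gq}. It is the only place where the threshold between $d=3$ and $d=4$ appears.

\begin{Theorem}\label{thm_L2}
If $d\geq4$, then $g\in L^2(\R^d)$. If $d\leq3$ and $q\in L^2(\R^d)$, then $q=0$ almost everywhere.
\end{Theorem}

\subsection{The renewal time}

Fix any $\kappa>0$, and let $\P^*\coloneqq\P(\,\cdot\mid r_0\geq\kappa)$. Under $\P^*$, the process $\N$ is Poisson on the complement of $B^+(0,\kappa)$. Let $H_n\coloneqq W_n\cap\HH^+(h(x_n))$ be the \emph{history set} at step $n$, and define
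\[\beta\coloneqq\inf\{n\geq1:H_n\subset B^+(x_n,\kappa)\text{ and }r_n\geq\kappa\},\qquad T\coloneqq h(x_\beta),\]
with $T\coloneqq\infty$ if $\beta=\infty$.

\begin{Proposition}\label{prop_renewal}
The following holds under both $\P$ and $\P^*$.
\begin{itemize}
\item[(a)] The time $\beta$ is almost surely finite, $x_\beta$ has a density, and $\|x_\beta\|^2$ and $|W_\beta|$ are integrable.
\item[(b)] The process $(\N-x_\beta)\cap\HH^+(0)$ is independent of $x_\beta$, and has the law of $\N\cap\HH^+(0)$ under $\P^*$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Since $\P^*\leq e^{\omega\kappa^d}\P$, it is enough to work under $\P$. Put $a\coloneqq\kappa/4$. For $t>0$, let $\tau$ be the first index with $h(x_\tau)>t$, and let $A_t$ be the event that
\[M_t\leq t+a,\quad\text{and}\quad\N\cap B^+(x_\tau,6a)\text{ is a single point, lying in }B^+(x_\tau+a\e,a).\]
When $M_t\leq t+a$, both $W_\tau$ and $x_\tau$ lie in $\HH^-(t+a)$. In particular $A_t\in\G_{t+7a}$.

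On $A_t$, the single point is $x_{\tau+1}$. It satisfies $r_\tau<2a$ and $t+a<h(x_{\tau+1})\leq t+3a$. As $W_\tau$ lies entirely below it, \eqref{eq_geom} gives
\[H_{\tau+1}=D(x_\tau)\cap\HH^+(h(x_{\tau+1}))\subset B^+(x_{\tau+1},4a)\subset B^+(x_\tau,6a).\]
The last inclusion shows that $r_{\tau+1}\geq4a=\kappa$. Thus $A_t$ implies $\beta\leq\tau+1$, and so $T\leq t+3a$.

Now condition on $\G_t$, $\tau$ and $x_1,\dots,x_\tau$, which determine $M_t$. By Proposition~\ref{prop_resampling}, the points higher than $x_\tau$ form a Poisson process on $\HH^+(h(x_\tau))\setminus W_\tau$. If $M_t\leq t+a$, this set contains $B^+(x_\tau+a\e,a)$. Together with Lemma~\ref{lem_overshoot}, this yields
\[\P(A_t\mid\G_t)\geq\big(1-e^{-\omega a^d}\big)\,\omega a^d\,e^{-\omega(6a)^d}\eqqcolon\delta>0.\]
Taking $t=7a,14a,\dots,7ka$ in turn, we get $\P(T>7(k+1)a)\leq(1-\delta)^k$. So $T$ has finite moments of all orders. The same is true of $\beta$, by Lemma~\ref{lem_progress} and the bound
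\[\P(\beta\geq n)\leq\P(h(x_n)\leq cn^{1/d})+\P(T>cn^{1/d}).\]
The definition of $\beta$ gives $W_\beta\subset\HH^-(T+\kappa)$, hence $r_i\leq T+\kappa$ for all $i<\beta$. Therefore $\|x_\beta\|\leq\beta(T+\kappa)$ and $|W_\beta|\leq\omega\beta(T+\kappa)^d$ have finite moments. Finally, $x_\beta$ has a density because each $x_n$, $n\geq1$, has one.

(b) The event $\{\beta=n\}$ is the intersection of $\{\N\cap B^+(x_n,\kappa)=\emptyset\}$ with an event determined by $x_1,\dots,x_n$, on which $H_n\subset B^+(x_n,\kappa)$. By Proposition~\ref{prop_resampling}, given $x_1,\dots,x_n$ and $\{\beta=n\}$, the points higher than $x_n$ thus form a Poisson process on $\HH^+(h(x_n))\setminus B^+(x_n,\kappa)$. This proves the claim under $\P$. It also proves it under $\P^*$, since $\{r_0\geq\kappa\}$ is determined by $x_1$.
\end{proof}

\subsection{The renewal equation}

The next lemma is purely analytic.

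\begin{Lemma}\label{lem_fourier}
Let $\mu$ be a probability measure on $\HH^+(0)$ with a density and a finite second moment. Let $\varphi,f:\R^d\to[0,1]$ be measurable and vanish on $\HH^-(0)$, with $f\in L^1$ and $\varphi=f+\mu*\varphi$. If $d\geq4$, then $\varphi\in L^2$. If $d\leq3$ and $\varphi\in L^2$, then $\varphi=0$ almost everywhere.
\end{Lemma}

\begin{proof}
We have $\mu^{*k}*\varphi(z)\leq\mu^{*k}(\HH^-(h(z)))\to0$ as $k\to\infty$, so iterating the equation gives $\varphi=\sum_{k\geq0}\mu^{*k}*f$. Write $\hat\mu(\xi)\coloneqq\int e^{i\xi\cdot x}\mu(\mathrm dx)$, and similarly $\hat f$. For $\lambda\in(0,1)$, the function $\sum_k\lambda^k\mu^{*k}*f$ lies in $L^1\cap L^2$, has Fourier transform $\hat f/(1-\lambda\hat\mu)$, and increases to $\varphi$ as $\lambda\uparrow1$. Moreover $|1-\lambda\hat\mu|\geq\lambda|1-\hat\mu|$, because $|\hat\mu|\leq1$. Plancherel's theorem and Fatou's lemma therefore give, in $[0,\infty]$,
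\begin{equation}\label{eq_plancherel}
(2\pi)^d\int\varphi^2=\int\frac{|\hat f(\xi)|^2}{|1-\hat\mu(\xi)|^2}\dd\xi.
\end{equation}
As $\mu$ has a density, $|1-\hat\mu|$ is bounded away from zero outside any neighborhood of the origin. Since $\hat f\in L^2$, only the behavior near the origin matters.

Let $m\neq0$ be the mean of $\mu$. As $\xi\to0$,
\[\operatorname{Re}(1-\hat\mu(\xi))=\frac12\int(\xi\cdot x)^2\mu(\mathrm dx)+o(|\xi|^2),\qquad\operatorname{Im}\hat\mu(\xi)=\xi\cdot m+O(|\xi|^2),\]
and the quadratic form is positive definite because $\mu$ has a density. Use orthonormal coordinates $\xi=(\theta,s)\in\R^{d-1}\times\R$, with $s$ along $m$. Near the origin, $|1-\hat\mu(\xi)|$ is then within constant factors of $|s|+|\theta|^2$. For $\varepsilon>0$,
\[\int_{-\varepsilon}^{\varepsilon}\frac{\mathrm ds}{(|s|+|\theta|^2)^2}=\frac2{|\theta|^2}-\frac2{\varepsilon+|\theta|^2},\]
so $|1-\hat\mu|^{-2}$ is integrable near the origin if and only if $d-1\geq3$. Recall that $\hat f$ is bounded and continuous. Hence \eqref{eq_plancherel} is finite if $d\geq4$. If $d\leq3$, it can be finite only when $\hat f(0)=\int f=0$, and then $\varphi=0$ almost everywhere.
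\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_L2}]
Define $g^*$ and $q^*$ by \eqref{eq_gq}, with $\P^*$ in place of $\P$. They vanish on $\HH^-(0)$. Let $\mu_0$ and $\mu$ be the laws of $x_\beta$ under $\P$ and $\P^*$. Since $H_\beta\subset D(x_\beta)$, we have
\[W\cap\HH^+(T)=W(x_\beta)\qquad\text{and}\qquad W\cap\HH^-(T)\subset W_\beta.\]
Moreover, $z\sim0$ if and only if $z\sim x_\beta$. Splitting according to whether $h(z)\leq T$ or $h(z)>T$, and using Proposition~\ref{prop_renewal}(b) in the second case, we obtain
\[g=f_0+\mu_0*g^*,\qquad g^*=f_1+\mu*g^*,\qquad q^*=f_2+\mu*q^*,\]
where $0\leq f_0(z)\leq\P(z\in W_\beta)$ and $0\leq f_2(z)\leq f_1(z)\leq\P^*(z\in W_\beta)$. By Proposition~\ref{prop_renewal}(a), these three functions are integrable, and Lemma~\ref{lem_fourier} applies to the last two equations.

If $d\geq4$, we get $g^*\in L^2$, and so $\|g\|_{L^2}\leq\|f_0\|_{L^2}+\|g^*\|_{L^2}<\infty$. If $d\leq3$ and $q\in L^2$, then $q^*\leq e^{\omega\kappa^d}q$ is in $L^2$, and so it vanishes almost everywhere. This means that $\P(z\in W,\ z\not\sim0,\ r_0\geq\kappa)=0$ for almost every $z$. As $\kappa>0$ was arbitrary and $r_0>0$, we conclude that $q=0$ almost everywhere.
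\end{proof}

\section{Coalescence in low dimensions}\label{sec_coalescence}

In view of Theorem~\ref{thm_L2}, the main task for $d\leq3$ is to show that $q\in L^2$. The idea is to give the trees random signs. Inserting a point $z\in W$ transfers the sign of $z$ to the origin, and these influences cannot be too large, because the sign of the origin has variance one.

\begin{Proposition}\label{prop_q}
In every dimension, $\int q^2\leq1$.
\end{Proposition}

\begin{proof}
Fix $R>0$ and let $\psi(z)\coloneqq q(z)\1_{\|z\|<R}$. Attach independent uniform signs $\pm1$ to the points of $\N\cap\HH^+(R)$. For $z\in\HH^-(R)$, let $\sigma(z)$ be the sign of the first point of $\HH^+(R)$ on the trajectory from $z$. Such a point exists almost surely, even after finitely many points are added to $\N$.

For a function $F$ of the signed configuration and $z\in\HH^-(R)$, let $\nabla_zF$ be the change in $F$ when $z$ is added. Consider a bounded field $Y(z)$ of such functions, which vanishes for $\|z\|\geq R$ and satisfies $\nabla_zY(z)=0$. Set
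\[I(Y)\coloneqq\sum_{z\in\N}Y(z)-\int Y(z)\dd z.\]
Apply the Mecke formula to $\N\cap\HH^-(R)$, conditionally on the signed points of $\HH^+(R)$. It gives
\begin{equation}\label{eq_duality}
\E[F\,I(Y)]=\int\E[Y(z)\,\nabla_zF]\dd z.
\end{equation}
There is no integrability issue below, as each $F$ is bounded by a constant times $1+\#\{z\in\N:\|z\|<R\}$.

We take $Y(z)\coloneqq\psi(z)\sigma(z)$. Since $\sigma(w)$ depends only on the points higher than $w$,
\begin{equation}\label{eq_predictable}
\nabla_zY(w)=0\qquad\text{whenever }h(z)\leq h(w).
\end{equation}
For the same reason, \eqref{eq_duality} applies to the field $\nabla_zY:w\mapsto\nabla_zY(w)$ as well as to $Y$. We have $\nabla_zI(Y)=Y(z)+I(\nabla_zY)$, so two applications of \eqref{eq_duality} give
\begin{equation}\label{eq_isometry}
\E[I(Y)^2]=\int\E[Y(z)^2]\dd z+\iint\E[\nabla_zY(w)\,\nabla_wY(z)]\dd w\dd z=\int\psi^2.
\end{equation}
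The double integral vanishes because one of its two factors is always zero, by \eqref{eq_predictable}. (This is the usual It\^o isometry, with time running downward.)

Next, Lemma~\ref{lem_insertion} shows that $\nabla_z\sigma(0)=\1_{z\in W}(\sigma(z)-\sigma(0))$ for almost every $z\in\HH^-(R)$. Given $\N$, the mean of $\sigma(z)\sigma(0)$ is $0$ or $1$, and it is $0$ if $z\not\sim0$. Hence, by \eqref{eq_duality},
\[\E[\sigma(0)I(Y)]=\int\psi(z)\,\E\big[\1_{z\in W}(1-\sigma(z)\sigma(0))\big]\dd z\geq\int\psi q=\int\psi^2.\]
By the Cauchy--Schwarz inequality and \eqref{eq_isometry}, the left-hand side is at most $(\int\psi^2)^{1/2}$. Thus $\int\psi^2\leq1$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} for $d\in\{2,3\}$]
By Theorem~\ref{thm_L2} and Proposition~\ref{prop_q}, $q=0$ almost everywhere. Let $\rho(z)\coloneqq\P(z\not\sim0)$. Since $\N$ is stationary and $\sim$ is an equivalence relation, $\rho$ is even and subadditive. If $h(z)>0$ and $q(z)=0$, then
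\[\rho(z)\leq\P(z\notin W)\leq\P(r_0\leq\|z\|)\leq\omega\|z\|^d.\]
For almost every $z\in\HH^+(0)$, this applies to $z/n$ for all $n\geq1$, and so
\[\rho(z)\leq n\rho(z/n)\leq\omega\|z\|^dn^{1-d}\xrightarrow[n\to\infty]{}0.\]
Thus $\rho=0$ almost everywhere on $\R^d$. By Fubini's theorem, almost surely $z\sim0$ for almost every $z$. By \eqref{eq_open}, every $x\in\N$ then satisfies $x\sim0$, so the DSF is a tree.
\end{proof}

\section{Non-coalescence in high dimensions}\label{sec_noncoalescence}

It remains to treat $d\geq4$, which we do by comparing two trajectories with independent ones.

\begin{Proposition}\label{prop_two}
In every dimension, for all $v\in\R^d$,
\[\P(0\sim v)\leq2\int g(z)g(z-v)\dd z.\]
\end{Proposition}

\begin{proof}
Fix $n\geq1$, let $\mathcal M$ be an independent copy of $\N$, and set
\[\N'\coloneqq(\N\setminus\{x_1,\dots,x_n\})\cup(\mathcal M\cap W_n).\]
By Proposition~\ref{prop_resampling}, $\N'$ is a Poisson process of intensity one on $\R^d$, independent of $(x_1,\dots,x_n)$. Let $(y_j)_{j\geq0}$ be the trajectory from $v$ in $\N'$, and let $W'$ be its explored region.

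We recover $\N$ from $\N'$ by deleting the points in $W_n$ and adding $x_1,\dots,x_n$. Suppose that no $y_j$ with $j\geq1$ lies in $W_n$, and that none of $x_1,\dots,x_n$ lies in $W'$. Then almost surely neither operation changes the trajectory from $v$. So this trajectory in $\N$ is still $(y_j)$, and it avoids $x_1,\dots,x_n$. The probability that the trajectory from $v$ in $\N$ visits one of $x_1,\dots,x_n$ is therefore at most
\[\E\,\#\{j\geq1:y_j\in W_n\}+\E\,\#\{1\leq i\leq n:x_i\in W'\}.\]
By independence, stationarity and \eqref{eq_green}, each term is at most $\int g(z)g(z-v)\dd z$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} for $d\geq4$]
By Theorem~\ref{thm_L2}, $g\in L^2$. Approximating $g$ in $L^2$ by compactly supported functions, we see from Proposition~\ref{prop_two} that $\P(0\sim v)\to0$ as $\|v\|\to\infty$. Given $k\geq2$ and $\varepsilon>0$, we can thus choose $v_1,\dots,v_k$ so far apart that $\sum_{i<j}\P(v_i\sim v_j)\leq\varepsilon$. With probability at least $1-\varepsilon$, the vertices $\Psi(v_1),\dots,\Psi(v_k)$ then lie in $k$ different trees. Since $\varepsilon$ and $k$ are arbitrary, the DSF almost surely has infinitely many trees.
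\end{proof}

\end{document}
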